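# A short proof of Le's theorem on irreducible mod $p$ representations without central character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a nonarchimedean local field whose residue field is a proper extension of $\mathbb F_p$, with $p>3$. Le constructed irreducible nonadmissible smooth mod $p$ representations of $\mathrm{GL}_n(F)$ with prescribed endomorphism algebra, with or without a central character or a Hecke eigenvalue. We give a shorter and more elementary proof. It also gives representations of $\mathrm{GL}_3(F)$ with a central character and no Hecke eigenvalue; the earlier results require $n>3$.

## 1. Introduction

Let $F$ be a nonarchimedean local field with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $k$ of order $q=p^f$. We assume throughout that **$p>3$ and $f\ge2$**. Let $E$ be any field containing $k$. All representations are smooth and over $E$. Put $G_n=\mathrm{GL}_n(F)$ and $K_n=\mathrm{GL}_n(\mathcal O)$.

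A *weight* is an irreducible representation $\tau$ of $K_n$. Its Hecke algebra is $\mathcal H(\tau)=\operatorname{End}_{G_n}(\operatorname{ind}_{K_n}^{G_n}\tau)$. An irreducible representation $\rho$ of $G_n$ *has a Hecke eigenvalue* if, for some weight $\tau$, the space $\operatorname{Hom}_{K_n}(\tau,\rho)$ contains an $\mathcal H(\tau)$-stable $E$-line. Equivalently, $\rho$ is a quotient of $(\operatorname{ind}_{K_n}^{G_n}\tau)\otimes_{\mathcal H(\tau)}\chi$ for some $E$-algebra map $\chi:\mathcal H(\tau)\to E$.

**Theorem.** *Let $n\ge2$, and let $D$ be a division algebra of countable dimension over $E$, with centre $C$. Let $z,c\in C^\times$, with $c=1$ if $n=2$. There is an irreducible nonadmissible representation $\rho$ of $G_n$ over $E$ such that:*

- *(a) $\operatorname{End}_{E[G_n]}(\rho)\cong D$ as $E$-algebras;*
- *(b) $\rho$ has a central character if and only if $zc^{n-2}\in E$;*
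- *(c) $\rho$ has a Hecke eigenvalue if and only if $z\in E$ and $c\in E$.*

**Corollary.** *Let $n\ge 2$.*

1. *If $E$ is countable, then $G_n$ has an irreducible representation over $E$ without central character.*
2. *For any $E$ and any $D$ as above, $G_n$ has an irreducible nonadmissible representation over $E$ with endomorphism algebra $D$. It can be chosen*
   - *with a Hecke eigenvalue and a central character;*
   - *with neither, if $C\ne E$;*
   - *with a central character but no Hecke eigenvalue, if $C\neq E$ and $n\ge3$.*

*Proof.* For (2), take $(z,c)=(1,1)$, $(\zeta,1)$ and $(\zeta^{2-n},\zeta)$ respectively, where $\zeta\in C\setminus E$. For (1), apply (2) to the rational function field $D=E(t)$, which is countable. ∎

### Previous work

With $n>3$ in the last item, the Corollary is the main theorem of Le [Le24], which builds on [Le19, GS, GLS]. Le and Singh [LS] prove the same statement, again with $n>3$, for residue field $\mathbb F_p$ when $F\ne\mathbb Q_p$ and $p>7$. For the fields considered here they refer to [Le24], whose proof is the only earlier one I know. Huang [Hu] constructs nonadmissible irreducible representations of $G_2$ for proper totally ramified extensions of $\mathbb Q_p$, with $p\ge5$. Residue field $\mathbb F_p$ is not treated here.

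### What is new

The case $n=3$ of the last item is new. It completes the range of $n$: for $n=2$ and $E$ algebraically closed, a central character forces a Hecke eigenvalue [BL]. The main contribution is the proof, which is simpler in three places.

1. **No explicit diagram.** The proof in [Le24] starts from the spliced module of [GLS, §2]. That module requires computing two cycles of weights, using [Sh], proving that they meet in just one weight, and gluing the associated extensions. We compute no cycle and glue nothing. A minimal closed subset of a finite graph supplies what is needed (Lemma 2).
2. **One formula for the action of $G_2$.** Any pair of automorphisms of a vector space can be inserted into formula (3) below. Irreducibility and the endomorphism algebra then both follow from one short lemma of linear algebra (Lemma 3).
3. **Elementary parabolic induction.** The proof in [Le24] uses a regularity lemma from [GLS], the comparison isomorphism between compact and parabolic induction [He, HV], computations of Satake images, and the full faithfulness of parabolic induction. We obtain irreducibility and endomorphisms from the Bruhat decomposition and the identity (5). This imposes no condition on $z$ and $c$, which is why $n=3$ is covered.

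Several ideas are borrowed. Letting $G_2$ act on an injective $K_2$-module is due to Paškūnas and Breuil–Paškūnas [Pa04, BP]. The use of two loops, and of a spanning sequence of $D$, comes from [Le19, GLS, Le24]. Lemma 1 is a small part of the known structure of finite principal series [BS; BP, §2], and we prove it directly. Identity (5) is the usual action of a positive monoid, as in Emerton's ordinary parts [Em].

### Notation and standard facts

Write $G=G_2$ and $K=K_2$. Let $I\subset K$ be the upper triangular Iwahori subgroup. Then $I=I_1\rtimes H$, where $I_1$ is pro-$p$ and $H$ consists of the matrices $\operatorname{diag}([a],[b])$ of Teichmüller lifts of $a,b\in k^\times$. Put

$$\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\qquad \nu=\sum_{\lambda\in k}\begin{pmatrix}[\lambda]&1\\1&0\end{pmatrix}\in E[K].$$

The element $\Pi$ normalizes $I_1$ and swaps the two entries of $H$. Let $\chi^\Pi$ denote the resulting conjugate of a character $\chi$ of $H$.

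Let $S^a$ be the space of forms of degree $a$ in $E[X,Y]$, on which $g\in \mathrm{GL}_2(k)$ acts by the substitution $(X,Y)\mapsto(X,Y)g$. A superscript $(i)$ denotes the twist by the $p^i$-power Frobenius. For $r=\sum_{i=0}^{f-1}r_ip^i$ with digits $0\le r_i\le p-1$, and $m\in\mathbb Z/(q-1)$, put

$$\sigma(r,m)=\bigotimes_{i=0}^{f-1}(S^{r_i})^{(i)}\otimes{\det}^m .$$

Indices of digits are read modulo $f$. Besides textbook representation theory, we use four standard facts. The last two are needed only for part (c).

**(F1)** [BL, §1; He, Prop. 2.2, Lemma 2.3] Weights factor through $\mathrm{GL}_n(k)$, are defined over $k$, and are absolutely irreducible. The weights of $K$ are the $\sigma(r,m)$, and these are pairwise nonisomorphic. The $I_1$-invariants of $\sigma=\sigma(r,m)$ form a line $Ev_\sigma$, on which $H$ acts by $\chi_\sigma=a^{r+m}b^m$. If $\tau$ is a weight of $K_n$, and $MN$ and $M\overline N$ are opposite parabolic subgroups, then $\tau^{N(k)}\to\tau_{\overline N(k)}$ is an isomorphism of irreducible $M(k)$-modules.

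**(F2)** [Pa04, Cor. 5.5.5] The group $G$ is the amalgam of $K\varpi^{\mathbb Z}$ and $I\Pi^{\mathbb Z}$ over $I\varpi^{\mathbb Z}$. Thus a representation of $K$ extends to $G$, with $\Pi$ acting by a given invertible operator $\Theta$, provided that $\Theta^2$ commutes with $K$ and $\Theta g=(\Pi g\Pi^{-1})\Theta$ for all $g\in I$.

**(F3)** [BL, §3; He, §2.2; Pa07, §3] Let $\sigma$ be a weight of $K$ with $\dim\sigma>1$. Then $\mathcal H(\sigma)=E[T,Z^{\pm1}]$. For a representation $\pi$ of $G$ and $\psi\in\operatorname{Hom}_K(\sigma,\pi)$, we have $\psi Z=\Pi^2\psi$ and $(\psi T)(v_\sigma)=\nu\Pi\,\psi(v_\sigma)$.

**(F4)** [He, Prop. 2.12, Lemma 2.14; for all $F$, see HV] Let $\overline P=M\overline N\subset G_n$ be a block lower triangular parabolic subgroup, $M_0=M\cap K_n$, and $\pi$ a representation of $M$. Under Frobenius reciprocity

$$\operatorname{Hom}_{K_n}(\tau,\operatorname{Ind}_{\overline P}^{G_n}\pi)=\operatorname{Hom}_{M_0}(\tau_{\overline N(k)},\pi),$$

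the algebra $\mathcal H(\tau)$ acts through the Satake map to the Hecke algebra $\mathcal H_M(\tau_{\overline N(k)})$ of $M$. This map is a localization at one element.

Facts (F3) and (F4) are usually stated over an algebraically closed field. They hold over $E$ because the weights, algebras, maps and elements involved are defined over $k$.

## 2. A finite graph of weights

Call $\sigma(r,m)$ *good* if $r_i\le p-2$ for all $i$, and $r+2m\equiv-1\pmod{q-1}$. For example, $\sigma(1,-1)$ is good.

For a good weight, $r$ is odd, so $r\neq0$. Also $r<q-2$, since $f\geq2$. Hence:

$$\text{a good weight is determined by } m, \text{ and it has } m\ne0. \tag{1}$$

The centre $\mathcal O^\times$ of $K$ acts on every good weight by $a\mapsto\bar a^{-1}$.

Let $\sigma=\sigma(r,m)$ be good. For each $0\le i<f$ with $r_{i+1}\ne0$, define a *successor* $\tau$ of $\sigma$ by

$$(r_i,r_{i+1})\mapsto(p-2-r_i,\ r_{i+1}-1),\qquad m\mapsto m+(r_i+1)p^i,$$

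leaving the other digits unchanged. We write $\sigma\to\tau$. Modulo $q-1$, this changes $r$ by $-2(r_i+1)p^i$, so $\tau$ is good. Since $r\ne0$, every good weight has a successor.

The integers $(r_i+1)p^i$ are distinct and lie strictly between $0$ and $q-1$. None of them equals $r$, as the $i$-th digit shows. Therefore:

$$\text{the successors }\tau\text{ of }\sigma\text{ are pairwise distinct, and satisfy }\tau\ne\sigma\text{ and }\chi_\tau\ne\chi_\sigma^\Pi. \tag{2}$$

**Lemma 1.** *For each good $\sigma$ there is an $E[\mathrm{GL}_2(k)]$-module $Q_\sigma$ that contains every successor of $\sigma$ and is generated by an $I_1$-fixed vector $\delta$ of character $\chi_\sigma^\Pi$ with $\nu\delta=0$.*

*Proof.* Let $\sigma=\sigma(r,m)$. We omit the common twist by $\det^m$. Let $\mathcal F$ be the space of functions $k^2\setminus\{0\}\to E$ that are homogeneous of degree $r$, with the action by right translation. Define $\delta\in\mathcal F$ by $\delta(0,y)=y^r$, and $\delta(x,y)=0$ for $x\ne0$. It is $I_1$-fixed and has the required character. It generates $\mathcal F$, because $\mathrm{GL}_2(k)$ is transitive on lines.

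Whenever $\sum s_jp^j\equiv r\pmod{q-1}$, there is an equivariant map

$$\bigotimes_j(S^{s_j})^{(j)}\longrightarrow\mathcal F,\qquad \bigotimes_j h_j\longmapsto\prod_j h_j(x^{p^j},y^{p^j}).$$

Let $L$ be its image for $(s_j)=(r_j)$, and put $Q_\sigma=\mathcal F/L$. We have $(\nu\delta)(x,y)=\sum_\lambda\delta(\lambda x+y,x)=x^r$, so $\nu\delta\in L$.

Suppose $r_{i+1}\neq0$. Take $s_i=r_i+p$, $s_{i+1}=r_{i+1}-1$, and $s_j=r_j$ otherwise. A factor $X^p$ or $Y^p$ in position $i$ gives the same function as a factor $X$ or $Y$ in position $i+1$. So in the map to $Q_\sigma$ we may replace $S^{r_i+p}$ by the graded piece $R_{r_i+p}$ of $R=E[X,Y]/(X^p,Y^p)$.

Multiplication pairs $R_{r_i+p}$ perfectly with $R_{p-2-r_i}=S^{p-2-r_i}$, with values in $R_{2p-2}=\det^{p-1}$. Since $(S^b)^*\cong S^b\otimes\det^{-b}$ for $b<p$, we get

$$R_{r_i+p}\cong S^{p-2-r_i}\otimes{\det}^{r_i+1}.$$

We therefore have a map from the $i$-th successor of $\sigma$ to $Q_\sigma$. As the source is irreducible, it remains to show that this map is nonzero.

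Put $X^{p-1}Y^{r_i+1}$ in position $i$ and powers of $X$ elsewhere. On the set $x=1$, the resulting function is $y^{(r_i+1)p^i}$. There, elements of $L$ involve only powers $y^e$ for which $e<q$ has $i$-th digit at most $r_i$. The functions $1,y,\dots,y^{q-1}$ on $k$ are linearly independent, so our function is not in $L$. ∎

Fix a **minimal nonempty set $\mathcal W$ of good weights that is closed under taking successors**. It exists because there are finitely many good weights. We view it as a directed graph. Cycles are directed and have no repeated vertices.

**Lemma 2.** *Every vertex of $\mathcal W$ can be reached from every other. There are distinct $\sigma_0,\sigma_1\in\mathcal W$, a cycle $\gamma$ through $\sigma_0$ that avoids $\sigma_1$, and a cycle $\gamma'$ that begins with $\sigma_0\to\sigma_1$.*

*Proof.* The vertices reachable from a given vertex by paths of positive length form a nonempty closed set. By minimality this set is $\mathcal W$.

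Suppose every member of $\mathcal W$ has exactly one nonzero digit. If that digit is $a$, then the successor has the digits $p-2$ and $a-1$, so $a=1$. The same conclusion applies to the successor, so $p-2=1$. This contradicts $p>3$.

Hence some $\sigma_0\in\mathcal W$ has at least two successors. Let $\gamma$ be a shortest cycle through $\sigma_0$. It contains only one successor of $\sigma_0$, since a second would give a shortcut. Let $\sigma_1$ be another successor. Let $\gamma'$ be the arrow $\sigma_0\to\sigma_1$ followed by a shortest path back to $\sigma_0$. ∎

## 3. Two operators

**Lemma 3.** *There is an infinite-dimensional left $D$-vector space $V$ with $D$-linear automorphisms $A,B$ such that, over the $E$-algebra generated by $A$ and $B$, the module $V$ is simple with endomorphism algebra $D$.*

*Proof.* Choose $\mu_0=1,\mu_1,\mu_2,\ldots\in D^\times$ spanning $D$ over $E$, with repetitions allowed. Let $V=\bigoplus_{i\ge0}De_i$. Define a $D$-linear map $J$ by $Je_0=0$ and $Je_i=e_{i-1}$ for $i>0$. It is locally nilpotent, so $A=1+J$ is invertible. Let $B$ shift the $D$-basis

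$$\ldots,\ e_5,\ e_3,\ e_1,\ \mu_0e_0,\ \mu_1e_2,\ \mu_2e_4,\ \ldots$$

one step to the right.

By applying a power of $J$, we see that a nonzero submodule contains some $de_0\neq0$. It then contains $J^{2i}B^i(de_0)=d\mu_ie_0$ for all $i$, and so contains $De_0$. Applying powers of $B$ and $J$ gives all of $V$.

An endomorphism $\varphi$ preserves $\ker J=De_0$, so $\varphi(e_0)=de_0$ for some $d\in D$. The endomorphism $\varphi-d$ kills $e_0$, so it is zero by simplicity. ∎

## 4. The group $\mathrm{GL}_2$

### Construction

Let $\Sigma=\bigoplus_{\sigma\in\mathcal W}\sigma$, and let $\Omega$ be its injective envelope among smooth representations of $K$. We extend the action of $K$ on $\Omega\otimes_EV$ to $G$ in three steps.

**Step 1: a basis of $\Omega^{I_1}$.** Let $\sigma\in\mathcal W$. By Lemma 1 and (2), $Q_\sigma$ contains $\bigoplus_{\sigma\to\tau}\tau$. By injectivity, the inclusion of this sum in $\Omega$ extends to a map $Q_\sigma\to\Omega$. Let $w_\sigma\in\Omega^{I_1}$ be the image of $\delta$. Then $w_\sigma$ has character $\chi_\sigma^\Pi$, it is killed by $\nu$, and $E[K]w_\sigma$ contains every successor of $\sigma$. In particular $w_\sigma\neq0$.

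The vectors $v_\sigma,w_\sigma$, for $\sigma\in\mathcal W$, are linearly independent. Indeed, the $v_\sigma$ have distinct characters by (1), and so do the $w_\sigma$. A dependence would therefore give $w_\sigma\in Ev_\tau$ for some $\sigma,\tau$. Then $E[K]w_\sigma=\tau$, so $\tau$ would be a successor of $\sigma$ with $\chi_\tau=\chi_\sigma^\Pi$, contrary to (2).

The multiplicity of a character $\chi$ of $H$ in $\Omega^{I_1}$ is $\dim\operatorname{Hom}_K(\operatorname{Ind}_I^K\chi,\Omega)$. By injectivity, this is the number of composition factors of $\operatorname{Ind}_I^K\chi$ that lie in $\mathcal W$. The modules $\operatorname{Ind}_I^K\chi$ and $\operatorname{Ind}_I^K\chi^\Pi$ have the same Brauer character, so $\chi$ and $\chi^\Pi$ have the same finite multiplicity. Moreover, $-1\in K$ acts by $-1$ on $\Sigma$, hence on $\Omega$. So no character with $\chi=\chi^\Pi$ occurs.

We can therefore complete the pairs $(v_\sigma,w_\sigma)$ to a basis of $\Omega^{I_1}$ made of pairs $(v_\alpha,w_\alpha)$ of $H$-eigenvectors with $\Pi$-conjugate characters.

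**Step 2: the action of $\Pi$ on invariants.** With the notation of Lemmas 2 and 3, put

$$A_{\sigma_0}=A,\qquad A_{\sigma_1}=BA^{-1},\qquad A_\alpha=1\ \text{ for all other }\alpha .$$

Define a $D$-linear operator $\theta$ on $\Omega^{I_1}\otimes V$ by

$$\theta(v_\alpha\otimes\xi)=w_\alpha\otimes A_\alpha\xi,\qquad \theta(w_\alpha\otimes\xi)=v_\alpha\otimes zA_\alpha^{-1}\xi. \tag{3}$$

Then $\theta^2=z$, and $\theta h=(\Pi h\Pi^{-1})\theta$ for $h\in H$.

**Step 3: extension to $\Omega\otimes V$.** Choose an $H$-equivariant projection $\epsilon:\Omega\to\Omega^{I_1}$, and consider the map to locally constant functions

$$\Omega\to C^\infty(I_1,\Omega^{I_1}),\qquad \omega\mapsto\bigl(u\mapsto\epsilon(u\omega)\bigr).$$

It is $I$-equivariant if $I_1$ acts on the target by right translation and $H$ acts by $(h\phi)(u)=h\phi(h^{-1}uh)$. It identifies $\Omega^{I_1}$ with the constant functions, so it is bijective on $I_1$-invariants.

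Every nonzero representation of the pro-$p$ group $I_1$ has nonzero invariants, so the map is injective. Since $\Omega$ remains injective over the open subgroup $I_1$, its image has an $I_1$-stable complement. That complement has no invariants, so it is zero. Thus

$$\Omega\otimes V=C^\infty(I_1,\Omega^{I_1}\otimes V).$$

On this space define $(\Theta\phi)(u)=\theta\,\phi(\Pi^{-1}u\Pi)$. The operator $\Theta$ extends $\theta$, and $\Theta^2=z$. The formulas for the actions of $I_1$ and $H$ give $\Theta g=(\Pi g\Pi^{-1})\Theta$ for $g\in I$. By (F2), we obtain a smooth $D$-linear action of $G$ on $\Omega\otimes V$. The element $\Pi$ acts by $\Theta$, and the scalar matrix $\varpi$ acts by $z$.

Define

$$\pi=E[G]\cdot(\Sigma\otimes V)\subset\Omega\otimes V.$$

This subrepresentation is stable under $D$. Its irreducible $K$-submodules are the $\sigma\otimes\xi$ with $\sigma\in\mathcal W$ and $0\ne\xi\in V$, because $\Omega$ has socle $\Sigma$ and weights are absolutely irreducible.

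### Properties

Let $G^+$ be the monoid generated by $K$ and $\Pi$. Its elements have entries in $\mathcal O$.

**Proposition 4.**

1. *The only nonzero $G^+$-stable $E$-subspace of $\pi$ is $\pi$.*
2. *$\operatorname{End}_{E[G]}(\pi)=D$.*
3. *For $\sigma\in\mathcal W$, the operators $T$ and $Z$ act on $\operatorname{Hom}_K(\sigma,\pi)=V$ by $0$ and $z$.*

*Proof.* If $\sigma\to\tau$, choose $\kappa\in E[K]$ with $\kappa w_\sigma=v_\tau$. By (3),

$$\kappa\Pi\,(v_\sigma\otimes\xi)=v_\tau\otimes A_\sigma\xi\qquad\text{for all }\xi\in V. \tag{4}$$

Composing these operators around $\gamma$ and around $\gamma'$ gives two elements of $E[G^+]$. They act on $v_{\sigma_0}\otimes V$ as $A$ and as $(BA^{-1})A=B$.

*Part 1.* A nonzero $G^+$-stable subspace $W$ contains a weight, and hence some $v_\sigma\otimes\xi\neq0$. Following a path from $\sigma$ to $\sigma_0$ and using (4), we see that $W$ contains a nonzero vector of $v_{\sigma_0}\otimes V$. By Lemma 3 it contains all of $v_{\sigma_0}\otimes V$. Following paths out of $\sigma_0$ then gives $W\supset\Sigma\otimes V$. Finally, $G=G^+\varpi^{\mathbb Z}$, and $\Sigma\otimes V$ is stable under $\varpi^{\mathbb Z}$. So $W=\pi$.

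*Part 2.* An endomorphism $\varphi$ preserves $v_{\sigma_0}\otimes V$, which is the space of $I_1$-invariants in the $\sigma_0$-isotypic part of the $K$-socle. On this space it commutes with $A$ and $B$, so it acts as some $d\in D$ by Lemma 3. Then $\varphi-d$ has nonzero kernel, so it vanishes by Part 1.

*Part 3.* Apply (F3). We have $\nu\Pi(v_\sigma\otimes\xi)=\nu w_\sigma\otimes A_\sigma\xi=0$, and $\Pi^2$ acts by $z$. ∎

The space $\pi^{I_1}$ contains $v_{\sigma_0}\otimes V$, so $\pi$ is not admissible. Scalars $a\in\mathcal O^\times$ act by $\bar a^{-1}$ on $\Sigma\otimes V$, hence on $\pi$, and $\varpi$ acts by $z$. Together with Proposition 4, this proves the Theorem for $n=2$, with $\rho=\pi$.

## 5. The group $\mathrm{GL}_n$ for $n\ge3$

Let $M=G\times G_{n-2}$ be the block diagonal subgroup of $G_n$, and regard $G$ and $G_{n-2}$ as subgroups of it. Let $\overline P=M\overline N$ be the block lower triangular subgroup. Let $N\cong\mathrm{Mat}_{2\times(n-2)}(F)$ be the opposite unipotent radical, and put $N_0=N\cap K_n$.

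Let $U\subset K_n$ be the group of matrices that are upper unipotent modulo $\varpi$. It is pro-$p$, and the Iwahori factorization gives $U=(U\cap\overline P)N_0$.

Extend $\pi$ to $\overline P$ by letting $\overline N$ act trivially and $h\in G_{n-2}$ act by $c^{\operatorname{val}\det h}$. Put

$$\rho=\operatorname{Ind}_{\overline P}^{G_n}\pi .$$

This is the space of locally constant $\phi:G_n\to\pi$ with $\phi(bg)=b\,\phi(g)$ for $b\in\overline P$, and $G_n$ acts by right translation. Since $c$ is central in $D$, the algebra $D$ acts on $\rho$ through the values of functions.

For $v\in\pi$, let $[v]\in\rho$ be the function supported on $\overline PN_0$ that equals $v$ on $N_0$. For $g\in G^+$ we have $gN_0g^{-1}\subset N_0$. The function $g[v]$ is supported on $\overline P\,gN_0g^{-1}$, and equals $gv$ on $gN_0g^{-1}$. Hence

$$[gv]=\sum_{u\in N_0/gN_0g^{-1}}ug\,[v]\qquad(g\in G^+). \tag{5}$$

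**The functions $[v]$ generate $\rho$.** For $g=\Pi^{2j}$ with $j\ge0$, the groups $gN_0g^{-1}$ form a basis of neighbourhoods of $1$ in $N$. So the $N$-translates of the functions $g[v]$ span all functions supported in the open subset $\overline P\backslash\overline PN$ of $\overline P\backslash G_n$. The latter space is compact and totally disconnected. It therefore has a finite partition into compact open sets, each contained in a translate of that subset. The claim follows.

**Lemma 5.** *Let $\tau\subset\rho$ be an irreducible $K_n$-submodule. Every $\phi\in\tau^U$ has the form $[v]$.*

*Proof.* Let $\mathrm{ev}:\tau\to\pi$ be evaluation at $1$. Its image contains all values on $K_n$ of all functions in $\tau$. It is nonzero because $G_n=\overline PK_n$, and it factors through $\tau_{\overline N(k)}$. By (F1), it restricts to an isomorphism

$$\tau^{N_0}\xrightarrow{\ \sim\ }\mathrm{ev}(\tau)$$

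of irreducible $K\times K_{n-2}$-modules. The group $K_{n-2}$ acts trivially on $\pi$. Hence $K_{n-2}$ fixes $\phi$, and $\mathrm{ev}(\tau)=\sigma\otimes\xi$ for some $\sigma=\sigma(r,m)\in\mathcal W$ and $\xi\in V$.

By the Bruhat decomposition of $\mathrm{GL}_n(k)$, the group $G_n$ is the union of the sets $\overline PsU$, where $s$ runs over permutation matrices. Put $i=s^{-1}(1)$ and $j=s^{-1}(2)$. Multiplying $s$ on the left by a transposition in $M$, we may assume $i<j$. If $j=2$, then $s\in M$.

Suppose $j>2$. The vector $\phi(s)$ lies in $\sigma\otimes\xi$, and it is fixed by every $g\in K$ such that $s^{-1}gs$ fixes $\phi$. We apply this twice.

- If $g$ is upper unipotent, then $s^{-1}gs\in U$, since $i<j$. So $\phi(s)$ is a multiple of $v_\sigma\otimes\xi$.
- If $g=\operatorname{diag}(1,[b])$, then $s^{-1}gs\in K_{n-2}$, since $j>2$. So $b^m\phi(s)=\phi(s)$ for all $b\in k^\times$.

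By (1), $m\ne0$, so $\phi(s)=0$. Thus $\phi$ is supported on $\overline PU=\overline PN_0$, and $\phi=[\phi(1)]$. ∎

We now prove the Theorem for $n\ge3$.

**Irreducibility.** A nonzero subrepresentation $W\subset\rho$ contains a weight. By Lemma 5 it contains some $[v]\ne0$. By (5), the subspace $\{v\in\pi:[v]\in W\}$ is $G^+$-stable, so it equals $\pi$ by Proposition 4. The functions $[v]$ generate $\rho$, so $W=\rho$.

**Nonadmissibility.** If $v\in\pi^{I_1}$, then $U\cap\overline P$ fixes $v$, so $U$ fixes $[v]$. Hence $\rho^U$ has infinite dimension.

**(a)** Let $\Phi$ be a nonzero endomorphism of $\rho$. It carries weights to weights and preserves $\rho^U$. By Lemma 5, the subspace

$$\{v\in\pi:\ \Phi[v]=[v']\text{ for some }v'\in\pi\}$$

is nonzero. It is $G^+$-stable by (5), so it equals $\pi$. Write $\Phi[v]=[\varphi(v)]$. By (5) again, $\varphi$ commutes with $G^+$, and hence with $G$. Proposition 4 gives $\varphi=d$ for some $d\in D$. The functions $[v]$ generate $\rho$, so $\Phi=d$.

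**(b)** A scalar $a\in\mathcal O^\times$ acts on $\rho$ by $\bar a^{-1}\in E$, and the scalar $\varpi$ acts by $zc^{n-2}$.

**(c)** Let $\tau$ be any weight occurring in $\rho$. As in Lemma 5, $\tau_{\overline N(k)}\cong\sigma\boxtimes\mathbf 1$ for some $\sigma\in\mathcal W$. So $\operatorname{Hom}_{K_n}(\tau,\rho)=\operatorname{Hom}_K(\sigma,\pi)=V$.

A line stable under an invertible operator is stable under its inverse. By (F4), the algebra $\mathcal H(\tau)$ therefore has the same stable $E$-lines in $V$ as

$$\mathcal H_M(\sigma\boxtimes\mathbf 1)=\mathcal H(\sigma)\otimes\mathcal H(\mathbf 1_{K_{n-2}}).$$

By Proposition 4, the first factor acts through $E[z^{\pm1}]\subset C$. The second is spanned by the double coset operators of elements $h\in G_{n-2}$, which act by

$$|K_{n-2}hK_{n-2}/K_{n-2}|\cdot c^{\operatorname{val}\det h}.$$

For $h=\operatorname{diag}(\varpi^{\pm1},1,\dots,1)$, the number of cosets is $1+q+\dots+q^{n-3}$, which equals $1$ in $E$.

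So $\mathcal H_M(\sigma\boxtimes\mathbf 1)$ acts on the $C$-vector space $V$ with image exactly $E[z^{\pm1},c^{\pm1}]\subset C$. This ring stabilizes an $E$-line if and only if $z,c\in E$. The Theorem is proved. ∎
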